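# A Short Proof for LTL Reactive Synthesis with Hints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balachander, Filiot and Raskin gave an algorithm that turns an LTL formula $\varphi$ and a finite set $E$ of example executions into a Mealy machine that realizes $\varphi$ and generalizes $E$. Their main theorem says that the algorithm is correct and runs in time doubly exponential in $\varphi$ and polynomial in $E$. We give a short proof, for the same algorithm and the same range of strategies. The central step is a pigeonhole argument: each state created during completion receives a label at birth, and no label occurs twice. This replaces an analysis of chains of antichains, and treats safety and bounded co-Büchi specifications at once. We also reprove their learnability guarantee, with a repaired characteristic sample, and carry it over to LTL.

## 1 Introduction

A reactive controller must meet its specification whatever its environment does. Synthesis algorithms build such controllers from formulas of linear temporal logic (LTL). A formula seldom determines the controller, however, and a correct one may be far from what the designer wanted. Balachander, Filiot and Raskin [1] therefore let the designer add *hints*: finite executions that the controller must reproduce.

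**Example 1 (Mutual exclusion, after [1]).** An arbiter with requests $r_1,r_2$ and grants $g_1,g_2$ should satisfy
$$\square\neg(g_1\wedge g_2)\wedge\square(r_1\to\lozenge g_1)\wedge\square(r_2\to\lozenge g_2).$$
Serving the two processes in turn, regardless of their requests, is correct. One hint, in which nobody requests and nobody is served, rules this arbiter out.

Their algorithm SynthLearn arranges the hints in a tree, generalizes by merging nodes, and then adds the missing transitions one at a time. Every step must keep the specification realizable. The choice among admissible steps is left to two strategies, which are parameters. The only restriction is *laziness*: a state may be created only if no existing state will do. It is not obvious that this process stops.

**Example 2 (Laziness alone is not enough).** Take a single input letter, and require the outputs to form a word in $a^*bc^\omega$. Suppose the machine built so far is a path whose outputs are all $a$. No transition from its last state to an existing state is admissible. A transition with output $a$ to a new state is admissible, and a lazy strategy may make this choice forever.

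SynthLearn avoids this by working with safety approximations of the specification. The main theorem of [1] states that it then stops with the right answer, in time doubly exponential in the formula and polynomial in the hints.

**Contributions.** We reprove this theorem (Theorems 6 and 7 of [1]) as Theorem 2 and Corollary 1. We also reprove its safety version and the accompanying completeness guarantee (Theorems 3 and 4 of [1]) as Theorem 1. No result of [1] is assumed. We import two classical facts that [1] also imports, neither of which involves examples or partial machines.

The main saving is in the termination proof. In [1], a criterion for reusing a state is proved by cutting a hypothetical bad trace at its passages through the new transition. The proof then bounds chains in a lattice of antichains, counts missing transitions along such chains, and adapts the analysis to counting functions. We certify realizability by an inductive invariant, which makes the reuse criterion immediate. A pigeonhole argument then replaces the rest (Lemma 5).

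The merging phase also becomes shorter. Defining a merge as a least congruence removes the confluence proof. Describing realizability by morphisms lets us list exactly the merges available on a characteristic sample (Lemma 3).

The degree of the polynomial in $|E|$ depends on the specification, both here and in the analysis of [1]. Appendix A shows that a variant of the algorithm achieves a fixed degree.

**Related works.** The algorithm comes from [1]. So do the least labelling of a partial machine (called $F^*$ there), its use as a realizability test, the inclusion criterion for reuse, and the idea of attaching small controllers to missing transitions. Our labels are the counting functions of Filiot, Jin and Raskin [4], and our invariants are the annotations of bounded synthesis [10]. Both descend from the Safraless method [6].

The merging phase is a variant of RPNI [8]. Presenting a merge as a least congruence subject to a test is standard; see [7]. Bohn and Löding [2] insert transitions greedily when learning $\omega$-automata, and Watanabe et al. [12] merge states while keeping a simulation into a safety automaton. Our sample is the usual one for RPNI, in the form given for machines with outputs by Giantamidis and Tripakis [5]. It goes back to conformance testing [3].

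We have not seen the argument of Lemma 5 elsewhere. Numbering and comparisons refer to the arXiv version of [1]; we have not compared with the text of its journal version.

## 2 Preliminaries on the synthesis problem

**Words.** Let $I$ and $O$ be nonempty finite alphabets of inputs and outputs. A *round* is a word $io$ with $i\in I$ and $o\in O$. We write $<$ for the length-lexicographic order on finite words.

**(Pre)Mealy machines.** A *preMealy machine* $P$ has finitely many states and an initial state $p_0$. For each state $p$ and input $i$ it has at most one transition $p\xrightarrow{i/o}p'$. A pair $(p,i)$ with no transition is a *hole*. A *Mealy machine* has no holes.

A *trace* is the sequence of rounds along a path from $p_0$. A finite trace *leads to* the last state of its path. We write $L(P)$ and $L_\omega(P)$ for the sets of finite and infinite traces. A Mealy machine is *minimal* if no smaller one has the same traces.

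A *morphism* $h:P\to P'$ is a map on states that preserves the initial state and sends each transition $p\xrightarrow{i/o}p'$ to a transition $h(p)\xrightarrow{i/o}h(p')$. Every trace of $P$ is then a trace of $P'$.

**Automata over $\omega$-words.** A *universal co-Büchi automaton* $A=(Q,Q_0,\delta,F)$ has $n=|Q|$ states, initial states $Q_0$, rejecting states $F$, and transitions $\delta:Q\times(I\cup O)\to2^Q\setminus\{\emptyset\}$. A *visit* of a run is a position at which it is in $F$.

A word of $(IO)^\omega$ is in $L(A)$ if every run on it has finitely many visits. It is in $L_k(A)$ if every run on it has at most $k$ visits. We write $A[R]$ for $A$ with initial set $R$. The language of a deterministic safety automaton is $L_0(A)$, with $F$ the set of unsafe states.

**The synthesis problem.** A Mealy machine $M$ *realizes* a specification $S\subseteq(IO)^\omega$ if $L_\omega(M)\subseteq S$. We call $S$ *$P$-realizable* if some Mealy machine realizing $S$ contains $P$ as a subgraph, with the same initial state.

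Let $E\subseteq(IO)^*$ be a finite set of examples, and let $|E|$ be their total length. A *solution* of $(S,E)$ is a Mealy machine $M$ that realizes $S$ and has $E\subseteq L(M)$.

The two classical facts are the following.

**Fact 1 ([11]; see [6]).** From an LTL formula $\varphi$ one can build, in exponential time, a universal co-Büchi automaton $A$ with $2^{O(|\varphi|)}$ states such that $L(A)$ is the set of models of $\varphi$. Here $I$ and $O$ are the sets of valuations of the input and output propositions, which are counted in $|\varphi|$.

**Fact 2 ([4, 6, 10]).** There is a constant $\gamma$ such that, if $A$ has $n$ states and $L(A)$ is realizable, then a Mealy machine with at most $B=(n+1)^{\gamma n}$ states realizes it.

Fact 2 follows from determinization [9] and the positional determinacy of parity games. We also need a more flexible description of $P$-realizability.

**Lemma 1.** *A specification $S$ is $P$-realizable if and only if there is a morphism from $P$ to a Mealy machine realizing $S$.*

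*Proof.* An inclusion is a morphism. Conversely, let $h:P\to M$ be a morphism, where $M$ realizes $S$. Take the disjoint union of $P$ and $M$, with initial state $p_0$. Give each hole $(p,i)$ the output and target that $M$ has at $(h(p),i)$. The result is a Mealy machine containing $P$. The map $h$, extended by the identity on $M$, is a morphism from it to $M$, so it realizes $S$. ∎

## 3 Synthesis from safety specifications and examples

The algorithms below are those of [1]. They consult $S$ only through *tests*, which ask whether $S$ is $P$-realizable for some given $P$. Their choices are made by a merging strategy $\sigma_G$ and a completion strategy $\sigma_C$. We count a call to a strategy as one step. Our time bounds keep their form if each call takes time within those bounds.

### 3.1 Phase 1: Generalizing the examples

In this subsection $S$ is an arbitrary specification.

Let $\bar E$ consist of $\epsilon$ and all prefixes of examples that lie in $(IO)^*$, and put $m=|\bar E|\le|E|+1$. The set $E$ is *consistent* if $uio,uio'\in\bar E$ implies $o=o'$. In that case the *prefix tree* $\mathsf{PTA}(E)$ is the preMealy machine with states $\bar E$, initial state $\epsilon$ and transitions $u\xrightarrow{i/o}uio$.

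An equivalence $\sim$ on $\bar E$ is a *congruence* if $u\sim v$ and $uio,vio'\in\bar E$ imply $uio\sim vio'$. It is a *Mealy-congruence* if they also imply $o=o'$. The quotient $\mathsf{PTA}(E)/{\sim}$ by a Mealy-congruence is a preMealy machine, and the quotient map is a morphism.

Let $\sim^{e,e'}$ be the least congruence containing $\sim$ and the pair $(e,e')$. To compute it, join the classes of $e$ and $e'$, and keep joining classes as long as the congruence rule demands it. There are fewer than $m$ joins. Each is forced, so their order does not matter.

> **Algorithm 1.** Gen$(E,S,\sigma_G)$
>
> 1. If $E$ is inconsistent or $S$ is not $\mathsf{PTA}(E)$-realizable, return UNREAL.
> 2. Let $\sim$ be equality on $\bar E$.
> 3. For each $e\in\bar E$, in increasing order:
>    - A word $e'\in\bar E$ with $e'<e$ is a *candidate* if $\sim^{e,e'}$ is a Mealy-congruence and $S$ is $(\mathsf{PTA}(E)/{\sim^{e,e'}})$-realizable.
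>    - If there are candidates, let $\sigma_G$ choose one, $e'$, and replace $\sim$ by $\sim^{e,e'}$.
> 4. Return $\mathsf{PTA}(E)/{\sim}$.

**Lemma 2.** *Gen returns UNREAL exactly when $(S,E)$ has no solution. Otherwise it returns a machine $P$ with at most $m$ states such that $E\subseteq L(P)$ and $S$ is $P$-realizable. It takes polynomial time, apart from at most $m^2$ tests.*

*Proof.* If $M$ is a solution, then $E$ is consistent, and sending each $e\in\bar E$ to the state it leads to in $M$ is a morphism. By Lemma 1, line 1 is passed. Conversely, if line 1 is passed, a realizing machine that contains $\mathsf{PTA}(E)$ is a solution.

The loop preserves realizability by the definition of candidates, and the quotient map preserves traces. After line 1 there is at most one test for each pair $e'<e$. ∎

**A characteristic sample.** Let $T$ be a minimal Mealy machine with $t$ states, and write $h(u)$ for the state to which a trace $u$ leads. By minimality, all states are reachable, and any two distinct states $p,q$ produce different outputs on some input word $d_{p,q}=d_{q,p}$. A shortest such word has length at most $t^2$, since it repeats no pair of states. Put $d_{p,p}=\epsilon$.

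Let $s_p$ be the least trace leading to $p$. Call the traces of $T$ of the form $s_p$ or $s_pio$ *basic*. For each basic trace $u$ and each state $q$, the sample $E_T$ contains the trace that continues $u$ on the inputs $d_{h(u),q}$. Thus $E_T$ has at most $t^2(|I|+1)$ examples, each of at most $t+t^2$ rounds.

**Lemma 3.** *If $T$ realizes $S$ and $E_T\subseteq E\subseteq L(T)$, then Gen returns $T$, up to renaming of states, for every $\sigma_G$.*

*Proof.* Line 1 is passed because $T$ is a solution. For $u,v\in\bar E$, write $u\approx v$ if $h(u)=h(v)$. This is a Mealy-congruence. Its quotient is $T$, because the basic traces use every transition. We make two observations.

(i) *Every congruence contained in $\approx$ is a Mealy-congruence whose quotient passes the test.* Related words reach the same state of $T$, so their outputs agree. Then $h$ induces a morphism from the quotient to $T$, and Lemma 1 applies.

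(ii) *If a Mealy-congruence relates basic traces $u$ and $v$, then $u\approx v$.* Indeed, $d_{h(u),h(v)}$ can be read in the tree from both $u$ and $v$. The two paths stay related, so they give the same outputs. This forces $h(u)=h(v)$.

We show by induction that, just before $e$ is processed,
$${\sim}\subseteq{\approx}\qquad\text{and}\qquad u\sim s_{h(u)}\ \text{ for all }u\in\bar E\text{ with }u<e.\tag{$*$}$$
This holds initially. Assume it holds at $e$. Every $u<e$ is then $\sim$-related to a basic trace. So is $e$: either $e=\epsilon$ is basic, or $e=uio$, and then $u\sim s_{h(u)}$ gives $e\sim s_{h(u)}io$.

If $e'$ is a candidate, then $\sim^{e,e'}$ relates the basic traces attached to $e$ and $e'$. By (ii) and ${\sim}\subseteq{\approx}$, we get $e'\approx e$. Conversely, if $e'<e$ and $e'\approx e$, then the least congruence $\sim^{e,e'}$ is contained in $\approx$, so $e'$ is a candidate by (i).

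The candidates are therefore exactly the words $e'<e$ with $e'\approx e$. If there is none, then $e=s_{h(e)}$. Otherwise, after any choice, we still have ${\sim}\subseteq{\approx}$, and now $e\sim e'\sim s_{h(e)}$. So $(*)$ is preserved, and at the end ${\sim}={\approx}$. ∎

**Remark 1.** The sample in [1] appends distinguishing words only to the traces $s_p$. This is not enough (compare [5]). Take inputs $a<b$ and transitions $p_0\xrightarrow{a/0}p_1$ and $p_0\xrightarrow{b/0}p_0$, and let $p_1$ output $1$ on $a$ and $0$ on $b$. The four choices of targets for the transitions of $p_1$ give inequivalent minimal machines, all with the sample $\{a0,\ b0,\ a0a1,\ a0b0\}$. The polynomial bound stated in Theorem 4 of [1] is unaffected. We do not claim the finer count given after that theorem, which describes the smaller sample.

### 3.2 Phase 2: Completing the machine

> **Algorithm 2.** Comp$(P,S,\sigma_C)$, where $S$ is $P$-realizable
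>
> 1. While $P$ has a hole $(p,i)$:
>    - A pair $(o,p')$, with $p'$ an existing or a fresh state, is a *candidate* if $P$ still passes the test after $p\xrightarrow{i/o}p'$ is added.
>    - Let $\sigma_C$ choose a candidate, and add its transition to $P$.
> 2. Return $P$.

There is always a candidate. Take a realizing machine that contains $P$, copy its output at $(p,i)$, and go to a fresh state. Mapping that state to the original target gives a morphism, so Lemma 1 applies. Hence, if Comp stops, it returns a Mealy machine that contains the initial $P$ and realizes $S$.

The strategy $\sigma_C$ is *lazy* if it chooses a fresh state only when no candidate uses an existing state. For the rest of this section, let $S=L_k(A)$.

**Labels.** A *label* is a set $X\subseteq Q\times\{0,\dots,k+1\}$ that is closed under lowering the second component. There are
$$N=(k+3)^n$$
labels. A label is *safe* if it contains no pair $(q,k+1)$. Write $[q]=1$ if $q\in F$ and $[q]=0$ otherwise. For a letter $a$, define the labels
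$$X_0=\{(q,c): q\in Q_0,\ c\le[q]\},$$
$$X\cdot a=\{(q',c'):(q,c)\in X,\ q'\in\delta(q,a),\ c'\le\min(c+[q'],k+1)\}.$$
The action extends to words and commutes with unions. By induction on $u$, for $c\le k+1$ we have $(q,c)\in X_0\cdot u$ exactly when some run on $u$ ends in $q$ with at least $c$ visits. Every finite run can be continued. Hence $w\in S$ if and only if $X_0\cdot u$ is safe for every prefix $u\in(IO)^*$ of $w$.

**Invariants.** An *invariant* of $P$ is a map $\lambda$ from states to labels such that
$$X_0\subseteq\lambda(p_0)\qquad\text{and}\qquad\lambda(p)\cdot io\subseteq\lambda(p')\ \text{ for every transition }p\xrightarrow{i/o}p'.$$
The least invariant is
$$\lambda_P(p)=\bigcup\{X_0\cdot u: u\text{ leads to }p\}.$$
Indeed, it is an invariant because the action commutes with unions, and induction on $u$ places it below every invariant. It is computed by a graph search on triples $(p,q,c)$, and it can only grow when transitions are added.

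In a Mealy machine every finite trace extends to an infinite one. So a Mealy machine realizes $S$ exactly when its least invariant, or equivalently some invariant, has only safe values.

Let $W$ be the largest set of safe labels such that
$$\text{for all }X\in W\text{ and }i\in I\text{ there is }o\in O\text{ with }X\cdot io\in W.\tag{$\dagger$}$$
It is computed in time polynomial in $N$, $|I|$ and $|O|$, by starting from all safe labels and repeatedly deleting those that violate $(\dagger)$.

**Lemma 4.** *The following are equivalent:*

1. *$S$ is $P$-realizable;*
2. *$\lambda_P$ takes its values in $W$;*
3. *some invariant of $P$ takes its values in $W$.*

*Proof.* (1)⇒(2). Let $M$ contain $P$ and realize $S$. The labels contained in some value of $\lambda_M$ are safe. They form a set satisfying $(\dagger)$, with the outputs supplied by $M$. So they all lie in $W$, and this includes $\lambda_P(p)\subseteq\lambda_M(p)$.

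(2)⇒(3) is immediate.

(3)⇒(1). Let $\lambda$ be such an invariant. Add each $X\in W$ to $P$ as a new state, with $\lambda(X)=X$. For each hole $(p,i)$ of the enlarged machine, choose $o$ with $\lambda(p)\cdot io\in W$, and add a transition with output $o$ to that new state. The result is a Mealy machine that contains $P$ and has an invariant with safe values. ∎

We can now prove termination.

**Lemma 5.** *If $\sigma_C$ is lazy, Comp creates at most $N$ states.*

*Proof.* Suppose the current machine $P$ is extended by a transition $p\xrightarrow{i/o}p'$ to a fresh state. Call $\lambda_P(p)\cdot io$ the *birth label* of $p'$. From then on, the least invariant at $p'$ contains this label.

Suppose a state $r$ created earlier has the same birth label. Then $\lambda_P(p)\cdot io\subseteq\lambda_P(r)$, so $\lambda_P$ remains an invariant when we add $p\xrightarrow{i/o}r$ instead. Its values lie in $W$ by Lemma 4. By the same lemma, $(o,r)$ was a candidate, which contradicts laziness.

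The birth labels are therefore distinct, and there are only $N$ labels. ∎

### 3.3 The two-phase algorithm

SynthSafe$(E,S,\sigma_G,\sigma_C)$ runs Gen and, unless the answer is UNREAL, applies Comp to the result.

**Theorem 1 (termination, correctness and Mealy completeness).** *Let $S=L_k(A)$, where $A$ has $n$ states. The following hold for all strategies.*

*(a) If SynthSafe stops, it returns a solution of $(S,E)$ when one exists, and UNREAL otherwise.*

*(b) If $\sigma_C$ is lazy, SynthSafe stops in time polynomial in $|E|$, $|I|$, $|O|$ and $(k+3)^n$.*

*(c) If a minimal machine $T$ realizes $S$ and $E_T\subseteq E\subseteq L(T)$, then SynthSafe returns $T$.*

*Proof.* Part (a) follows from Lemma 2 and the discussion after Algorithm 2.

For (b), Lemma 5 bounds the number of states by $m+N$. So Comp adds at most $(m+N)|I|$ transitions, with at most $(m+N+1)|O|$ tests for each. By Lemma 4, a test in either phase consists of computing $\lambda_P$ and looking up its values in $W$.

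Part (c) is Lemma 3, since $T$ has no holes. ∎

The case $k=0$ covers deterministic safety automata.

**Remark 2.** The downward closure of $W$ also satisfies $(\dagger)$, so $W$ is determined by the antichain of its maximal labels. Given this antichain, each test takes time polynomial in its size and in $|P|$, $|A|$ and $k$. As in [1], generalizing the examples therefore adds only a polynomial cost once the antichain is known.

## 4 Synthesis from $\omega$-regular specifications and examples

**Universal co-Büchi automata.** With $B$ as in Fact 2, put $K=2m+1+2nB$.

> **Algorithm 3.** SynthLearn$(E,A,\sigma_G,\sigma_C)$
>
> 1. For $k=0,1,\dots,K$: if SynthSafe$(E,L_k(A),\sigma_G,\sigma_C)$ returns a machine, return it.
> 2. Return UNREAL.

The cut-off in [1] is larger, of the form $nm|I|2^{O(n\log n)}$. By Lemma 7 below, this makes no difference to the output.

We use a standard pumping argument [4, 10]. Consider a run of $A$ on a trace of a Mealy machine $M$. Between rounds, its *configuration* is the pair of current states of $M$ and $A$. A *loop* is a nonempty sequence of consecutive rounds that starts and ends in the same configuration. The visits of a round are those at the two positions it enters.

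**Lemma 6.** *Let $M$ have $b$ states and realize $L(A)$. Then no loop contains a visit, and every run on a trace of $M$ has at most $2nb$ visits after its first position.*

*Proof.* Repeating a loop that contains a visit would give a trace of $M$ outside $L(A)$. So the rounds that contain a visit start in distinct configurations. There are at most $nb$ such rounds, each with at most two visits. ∎

**Lemma 7.** *If $(L(A),E)$ has a solution, so does $(L_K(A),E)$.*

*Proof.* Let $M$ be a solution, and let $(e,i)$ be a hole of $\mathsf{PTA}(E)$. Let $o$ be the output of $M$ on $i$ after $e$, and let $R$ be the set of states in which the runs of $A$ on $eio$ end.

Started in the state reached by $eio$, the machine $M$ realizes $L(A[R])$. By Fact 2, so does some machine with at most $B$ states. Attach a copy of that machine to the hole, with output $o$.

Doing this for every hole gives a Mealy machine that contains $\mathsf{PTA}(E)$. Each of its infinite traces leaves the tree by a word $eio$ of length at most $2m$. A run has at most $2m+1$ visits on that word, and at most $2nB$ afterwards by Lemma 6. ∎

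**Theorem 2.** *Let $A$ be a universal co-Büchi automaton with $n$ states, and let $\sigma_G$ be any merging strategy.*

*(a) For every lazy $\sigma_C$, SynthLearn returns a solution of $(L(A),E)$ when one exists, and UNREAL otherwise. It runs in time*
$$m^{O(n)}\cdot2^{O(n^2\log n)}\cdot(|I||O|)^{O(1)}.$$

*(b) Let $T$ be a minimal machine with $t$ states that realizes $L(A)$. It has a trace $u$ of at most $nt$ rounds such that, for all strategies, SynthLearn returns $T$ whenever $E_T\cup\{u\}\subseteq E\subseteq L(T)$.*

*Proof.* (a) Since $L_k(A)\subseteq L(A)$, every machine returned is a solution. If a solution exists, some call succeeds by Lemma 7 and Theorem 1(a). There are at most $K+1$ calls, so the time bound follows from Theorem 1(b) and
$$(K+3)^n\le\bigl(m(2nB+6)\bigr)^n=m^n\,2^{O(n^2\log n)}.$$

(b) By Lemma 6, there is a least $\kappa$ such that $T$ realizes $L_\kappa(A)$. Let $u$ be a shortest trace of $T$ on which some run has at least $\kappa$ visits. That run has no loop, since a loop contains no visit and could be removed. So $u$ has at most $nt$ rounds.

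For $k<\kappa$, no Mealy machine having the trace $u$ realizes $L_k(A)$, so these calls return UNREAL. As $T$ is a solution, Lemma 7 gives $\kappa\le K$. The call with $k=\kappa$ returns $T$ by Theorem 1(c). ∎

**LTL formulas.** Applying Theorem 2 to the automaton of Fact 1 gives the main theorem of [1].

**Corollary 1.** *Let $\varphi$ be an LTL formula and $E$ a finite set of examples. With any merging strategy and any lazy completion strategy, SynthLearn returns a Mealy machine $M$ that realizes $\varphi$ and has $E\subseteq L(M)$, if one exists. Otherwise it returns UNREAL. Its running time is $(|E|+2)^{2^{O(|\varphi|)}}$, which is doubly exponential in $|\varphi|$ and polynomial in $|E|$.*

*Moreover, for each $\varphi$, every minimal machine realizing $\varphi$ is returned on a set of examples of size polynomial in that machine.*

## 5 Conclusion

The analysis of SynthLearn rests on two observations. On a characteristic sample, the available merges are exactly the correct ones. During a lazy completion, no two states are born with the same label. Neither depends on which admissible choice is made, so the guarantees hold for all the strategies allowed in [1].

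## Appendix A: A polynomial of fixed degree

This appendix is not needed for the results above. The exponent of $m$ in Theorem 2 arises because $K$ grows with $m$. We can avoid it by running Gen on $L(A)$ itself and replacing Comp by a fixed completion. The test below is the characterization used in the proof of Theorem 2 of [1].

**Theorem 3.** *There is an algorithm that returns a solution of $(L(A),E)$, or UNREAL if there is none, in time $2^{O(n^2\log n)}(m|I||O|)^{O(1)}$. For an LTL formula this is $2^{2^{O(|\varphi|)}}(|E|+1)^{O(1)}$. The algorithm returns $T$ whenever $T$ is minimal, realizes $L(A)$ and has $E_T\subseteq E\subseteq L(T)$.*

*Proof.* Call $R\subseteq Q$ *good* if $L(A[R])$ is realizable. Apply Theorem 2(a), with no examples, to each of the $2^n$ sets $R$. This decides which sets are good and gives a realizing machine $M_R$ for each good one.

For a preMealy machine $P$, let $R(p,i,o)$ be the set of states in which runs on words $uio$ end, where $u$ leads to $p$. We claim that $L(A)$ is $P$-realizable exactly when both of the following hold:

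- $L_\omega(P)\subseteq L(A)$;
- every hole $(p,i)$ has an output $o$ for which $R(p,i,o)$ is good.

If a realizing machine contains $P$, the first condition is clear. Its transition at $(p,i)$ supplies $o$, and from the target of that transition it realizes $L(A[R(p,i,o)])$.

Conversely, attach $M_{R(p,i,o)}$ to each hole $(p,i)$, with output $o$. An infinite trace either stays in $P$ or enters an attached machine. In both cases every run on it has finitely many visits. This proves the claim.

Both conditions are checked in the product of $P$ and $A$. The first says that no reachable cycle contains a visit. The second needs only reachability and the table of good sets.

Now run Gen with this test, and complete its result by the attachment just described. Lemmas 2 and 3 hold for arbitrary specifications, so they give correctness, the time bound and the statement about $T$. ∎
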